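# Sharp parameter regularity of dynamical determinants for expanding maps and Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $C^{r+1}$ family of expanding maps or Anosov diffeomorphisms, in any dimension, with a $C^r$ family of weights. We prove that, for every real $s<r$, the dynamical determinant is $C^s$ in the parameter on the Ruelle–Kitaev disc associated with smoothness $r-s$. For every expanding circle map and every Anosov diffeomorphism of $\mathbb T^2$, we show that this disc is optimal for generic weights. In the setting of Jézéquel's theorem on circle maps, the number of derivatives rises from $\min(\lfloor r/2-7/4\rfloor,r-4,N-1)$ to the optimal value $\min(r-1,N)$.

## 1. Introduction

### 1.1. Setting

Let $M$ be a closed connected manifold of dimension $d$, and let $r>0$ be real. A *family of class $r$* is a pair $(T_t,w_t)$, with $t$ near $0$ in a real Banach space, such that:

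- $(t,x)\mapsto T_t(x)\in M$ is $C^{r+1}$;
- $(t,x)\mapsto w_t(x)\in\mathbb C$ is $C^r$;
- $T=T_0$ is an expanding map or an Anosov diffeomorphism.

Non-integer exponents denote Hölder classes. Put $w=w_0$ and $w_t^{(n)}=\prod_{k=0}^{n-1}w_t\circ T_t^k$. The flat traces and the dynamical determinant are
$$
\tau_n(t)=\sum_{T_t^nx=x}\frac{w_t^{(n)}(x)}{|\det(I-DT_t^n(x))|},\qquad
\Delta(z,t)=\exp\Big(-\sum_{n\ge1}\frac{\tau_n(t)}{n}z^n\Big)=\sum_{n\ge0}c_n(t)z^n .
$$

Let $E^-$ and $E^+$ be the stable and unstable bundles of $T$. For $p,q\ge0$ set
$$
\lambda_m^-=\|DT^m|_{E^-}\|,\quad \lambda_m^+=\|(DT^m|_{E^+})^{-1}\|,\quad J_m=|\det DT^m|_{E^+}|,\quad
\Lambda_m^{p,q}=\max\{(\lambda_m^-)^p,(\lambda_m^+)^q\}.
$$
If $T$ is expanding, then $E^-=0$, and here and below everything that refers to $E^-$ is omitted. Define
$$
\log Q^{p,q}=\sup_{\mu\text{ ergodic}}\Big\{h_\mu(T)+\int\log\frac{|w|}{J_1}\,d\mu+\lim_{m\to\infty}\frac1m\int\log\Lambda_m^{p,q}\,d\mu\Big\},
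\qquad
\mathcal R(\alpha)=\max_{p+q=\alpha}\frac1{Q^{p,q}} .
$$
Both are continuous in their arguments, and $\mathcal R$ is non-decreasing. If $\lambda_m^\pm\le C\lambda^m$, then $\mathcal R(\alpha)\ge\lambda^{-\alpha/2}\mathcal R(0)$. For expanding maps, $\mathcal R(\alpha)\ge\lambda^{-\alpha}\mathcal R(0)$. We write $P(\cdot)$ for the topological pressure of $T$.

### 1.2. Previous results

**A single map.** The function $\Delta(\cdot,0)$ is holomorphic in $|z|<\mathcal R(r)$. For expanding maps this theory is due to Ruelle [R2]; see [GuL] for the sharp spectral bound and [B] for a full account. For hyperbolic diffeomorphisms the result is due to Kitaev [Ki]. Baladi and Tsujii [BT, Theorem 1.5] gave the variational formula above and identified the zeros with inverse eigenvalues of the transfer operator. They also expressed the belief that $Q^{p,q}$ is optimal as a bound on the essential spectral radius.

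**Families.** Pollicott and Vytnova [PV] used the analyticity of $\Delta$ for analytic families to express linear response through periodic points. Variations of zeta functions of $C^\infty$ Anosov flows are studied in [DGRS].

In finite smoothness, the best result on $\Delta$ that I know is the main theorem of Jézéquel [J]. It concerns $C^N$ maps $t\mapsto(T_t,g_t)\in C^{r+1}(S^1,S^1)\times C^r(S^1)$, with $T_t$ expanding and $r\ge4$ an integer. In our notation the weight is $w_t=e^{g_t}|T_t'|$. The theorem says that $\Delta$ is $C^k$ for
$$
k=\min\big(\lfloor r/2-7/4\rfloor,\ r-4,\ N-1\big)
$$
on a disc of some unspecified radius larger than $e^{-P(g_0)}$. Extensions to higher dimensions and to Anosov diffeomorphisms are suggested there but not proved.

The regularity of pressures, invariant measures and individual eigenvalues has been studied by structural stability [KKPW, C] and by perturbation theory on scales of Banach spaces [GL, S]. Our subject is the determinant itself, on discs that grow with the smoothness.

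### 1.3. New results

**Theorem A.** *Let $(T_t,w_t)$ be a family of class $r$. Let $0\le s<r$ and $0<R<\mathcal R(r-s)$. Then there are a ball $W$ centred at $0$ and a constant $C$ such that*
$$
\|c_n\|_{C^s(W)}\le CR^{-n}\qquad(n\ge0).\tag{1}
$$
*In particular, on $\{|z|<R\}\times W$ the function $\Delta$ is holomorphic in $z$ and $C^s$ in $(z,t)$.*

So each derivative in the parameter costs one degree of smoothness in the Ruelle–Kitaev radius, and nothing else is lost. The next theorem shows that this cost is unavoidable.

**Theorem B.** *Let $T$ be any $C^{r+1}$ expanding map of $\mathbb T^1$ or any $C^{r+1}$ Anosov diffeomorphism of $\mathbb T^2$. Put $T_t(x)=T(x-t)+t$ for $t\in\mathbb R^d$, and $w_t=e^g$. For $g$ in a residual subset of $C^r(\mathbb T^d,\mathbb R)$:*

1. *the radius of convergence of $\Delta(\cdot,0)$ is exactly $\mathcal R(r)$;*
2. *for all $0<s\le r$ and $R>\mathcal R(r-s)$, estimate (1) fails on every ball $W$ centred at $0$. Hence $\Delta$ has no $C^s$ extension to $\{|z|<R\}\times W$ that is holomorphic in $z$.*

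Part 1 shows that Kitaev's radius is attained, for generic weights, by every Anosov diffeomorphism of $\mathbb T^2$.

**Corollary C (optimal form of the theorem of [J]).** *Let $r,N\ge1$ be integers. Let $t\mapsto(T_t,g_t)\in C^{r+1}(S^1,S^1)\times C^r(S^1,\mathbb R)$ be $C^N$, with $T_0$ expanding, and let $w_t=e^{g_t}|T_t'|$. Suppose that $k\ge0$ is an integer and*
$$
k\le\min(r-1,N),\qquad R<\exp\big(-P(g_0-(r-k)\log|T_0'|)\big).
$$
*Then $\Delta$ is $C^k$ on $\{|z|<R\}\times W$ for some neighbourhood $W$ of $0$. If $R$ is slightly larger than $e^{-P(g_0)}$ and $W$ is small, then the only zero of $\Delta(\cdot,t)$ in this disc is $e^{-P(T_t,g_t)}$, and it is simple.*

*For no pair $(r,N)$ can the integer $\min(r-1,N)$ be increased, even if one only asks for some radius $R>e^{-P(g_0)}$.*

**Corollary D (response from periodic points).** *Let $(t,x)\mapsto T_t(x)$ be $C^{r+1}$, with $T_0$ expanding or transitive Anosov. Let $\mu_t$ be the SRB measure of $T_t$, let $f\in C^r(M,\mathbb R)$, and let $c_n(u,t)$ be the coefficients for the weight $e^{-uf}$. Compute $\mathcal R$ for $(T_0,1)$, so that $\mathcal R(0)=1$. For $0\le s<r$ and $1<R<\mathcal R(r-s)$, there is a ball $W$ centred at $0$ such that*
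$$
\bigg\|\int f\,d\mu_t+\frac{\sum_{n\le L}\partial_uc_n(0,t)}{\sum_{n\le L}n\,c_n(0,t)}\bigg\|_{C^s(W)}=O(R^{-L})\qquad(L\to\infty).
$$

Taking $s=1$, the Pollicott–Vytnova linear response formula holds, with exponential convergence, for $C^{2+\epsilon}$ families and $C^{1+\epsilon}$ observables in every dimension. The version in [J] assumes a $C^3$ curve of $C^8$ circle maps and a $C^7$ observable.

### 1.4. Method

We use the decomposition into dyadic cones, and the associated weights, of Baladi and Tsujii [BT]. Our factorisation of the determinant is also in the spirit of theirs. However, we do not perturb operators on Banach spaces.

Instead we expand each trace as a sum over cyclic words of frequencies. If the largest frequency of a word is $2^N$, then $s$ derivatives in $t$ cost a factor $2^{sN}$, once for the whole word. Hyperbolicity forces a non-stationary phase next to that largest frequency, and this pays for the factor. An integral estimate over pseudo-orbits replaces nuclear norms, so there is no loss depending on the dimension.

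## 2. Preliminaries

Sections 2–5 prove Theorem A. By continuity, choose $p,q\ge0$ with $p+q+s<r$ and $RQ^{p,q}<1$. Increasing $s$ and decreasing $r$ slightly, we may assume that neither is an integer. Fix $\rho$ and $\epsilon>0$ with
$$
Q^{p,q}<\rho<1/R,\qquad r':=p+q+s+5\epsilon<r,
$$
and write $\Lambda_l=\Lambda_l^{p,q}$.

A large integer $m$ will be fixed in Section 5. **Constants $C,C_1,C_2,\dots$ do not depend on $m$.** Constants $C_m,c_m$ may depend on it.

### 2.1. Hölder norms

For a parameter ball $B=B(t_0,h)$ with $h\le1$, let $\|f\|_B$ be the $C^s$ norm of $f(t_0+h\,\cdot)$ on the unit ball. We normalise it so that $\|fg\|_B\le\|f\|_B\|g\|_B$. We use the following standard consequences of Taylor's formula and the chain rule. They hold on balls of any Banach space.

- **(H1)** $\|f\|_B\le C(\sup_B|f|+h^s\|f\|_{C^s(B)})$, and $\|f-f(t_0)\|_B\le Ch\|f\|_{C^{r+1}(B)}$.
- **(H2)** For a ball $W$, $\|f\|_{C^s(W)}\le Ch^{-s}\sup_{t_0\in W}\|f\|_{B(t_0,h)}$.
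- **(H3)** On a fixed ball, for $\sigma>s$, $\|f\|_{C^s}\le \mathrm{const}\cdot\|f\|_\infty^{1-s/\sigma}\|f\|_{C^\sigma}^{s/\sigma}$.
- **(H4)** If $\phi$ is a Schwartz function, $v\in\mathbb R^d$, and $f:B\to\mathbb R^d$ has $\|f\|_B\le2$, then $\|\phi(v+f)\|_B\le C_\phi(1+|v|)^{-d-1}$.

We also use Minkowski's inequality: an integrable majorant for the $C^s$ norm of an integrand bounds the $C^s$ norm of the integral.

### 2.2. Charts

Choose a continuous Riemannian metric with $E^-\perp E^+$ and $\lambda_1^\pm\le\lambda<1$. The number $Q^{p,q}$ does not depend on the metric. Write $\mathbb R^d=\mathbb R^{\dim E^-}\times\mathbb R^{\dim E^+}$ and $v=(v_-,v_+)$.

Fix $\epsilon_0\in(0,1/8]$, small in terms of $\lambda$ and $\sup\|DT\|$. Cover $M$ by finitely many smooth charts $\kappa_\omega:V_\omega\to\mathbb R^d$, each extending to a neighbourhood of $\overline{V_\omega}$. Take them small enough that $D\kappa_\omega$ is everywhere $\epsilon_0$-close to an isometry respecting the splittings. In these charts, for every $l\ge1$,
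$$
DT^l(x)=L'\operatorname{diag}(A_-,A_+)L^{-1},\qquad\|L-I\|,\ \|L'-I\|\le\epsilon_0,\tag{2}
$$
where $\|A_-\|=\lambda_l^-(x)$, $\|A_+^{-1}\|=\lambda_l^+(x)$ and $|\det A_+|=J_l(x)$.

Put $\mathcal N(v)=|v_+|-|v_-|$. For $l=1$, the block diagonal matrix in (2) increases $\mathcal N(v)$ by at least $(1-\lambda)|v|$. Since $\epsilon_0$ is small and $DT$ is uniformly continuous, there is $\epsilon_1>0$ such that, for $t$ near $0$,
$$
\mathcal N(\kappa_{\omega'}T_tx-\kappa_{\omega'}T_ty)>\mathcal N(\kappa_\omega x-\kappa_\omega y)\tag{3}
$$
whenever $x,y\in V_\omega\cap T_t^{-1}V_{\omega'}$ and $0<\operatorname{dist}(x,y)\le3\epsilon_1$. We also take $3\epsilon_1$ smaller than a Lebesgue number of the cover.

Choose $\theta_\omega\in C_c^\infty(V_\omega,[0,1])$ with $\sum\theta_\omega^2=1$. To a triple $(l,\omega,\omega')$ with $l\in\{m,m+1\}$ we attach
$$
F(t,u)=\kappa_{\omega'}T_t^l\kappa_\omega^{-1}(u),\qquad
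G(t,u)=\big(\theta_\omega\cdot w_t^{(l)}\cdot\theta_{\omega'}\circ T_t^l\big)(\kappa_\omega^{-1}u).
$$
Let $\Omega\subset\kappa_\omega(V_\omega\cap T^{-l}V_{\omega'})$ be a compact neighbourhood of $\kappa_\omega(\operatorname{supp}\theta_\omega\cap T^{-l}\operatorname{supp}\theta_{\omega'})$. If the latter set is empty, then $G=0$ for small $t$, and we discard the triple.

For $t$ in a small ball depending on $m$, the map $F$ is defined and bounded in $C^{r+1}$ on a fixed neighbourhood of $\Omega$. The function $G$ is bounded in $C^r$, and $G(t,\cdot)$ is supported in a fixed compact subset of the interior of $\Omega$. Functions on $M$ are viewed as functions of $u$ through $\kappa_\omega$.

## 3. Integrals over pseudo-orbits

Put $\Phi_l=|w^{(l)}|\Lambda_l+\epsilon_2$, where $\epsilon_2=\epsilon_2(m)>0$ is chosen in the next proof.

**Lemma 1.** *Let $m$ be large, and let $t$ be close to $0$, depending only on $m$. Take any $n\ge1$ and any triples $(l_k,\omega_k,\omega_k')$, $k\in\mathbb Z/n$, with data $F_k,\Omega_k$. Then*
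$$
\mathcal E(u_1,\dots,u_n)=\big(F_k(t,u_k)-u_{k+1}\big)_{k\in\mathbb Z/n}
$$
*has invertible derivative on $\prod\Omega_k$. For non-negative $f_k\in L^1(\mathbb R^d)$,*
$$
\int_{\prod\Omega_k}\prod_k\Phi_{l_k}(u_k)\,f_k\big(F_k(t,u_k)-u_{k+1}\big)\,du\le\prod_k\big(C_1\rho^{l_k}\|f_k\|_{L^1}\big).
$$
*We do not require $\omega_k'=\omega_{k+1}$.*

**Proof.** *Cells.* The functions $\Upsilon_l=|w^{(l)}|\Lambda_l/J_l$ are continuous and non-negative, and satisfy $\Upsilon_{l+l'}\le\Upsilon_l\cdot\Upsilon_{l'}\circ T^l$. The subadditive variational principle [CFH, Theorem 1.1] gives
$$
\limsup_{l\to\infty}\Big(\sup_E\sum_{x\in E}\Upsilon_l(x)\Big)^{1/l}\le Q^{p,q},
$$
where $E$ ranges over the $(l,\epsilon_1)$-separated sets of $T$.

Choose points $x_1,x_2,\dots$ successively. The point $x_i$ maximises $\Upsilon_l$ outside the open $(l,\epsilon_1)$-Bowen balls of the preceding points. This process stops and yields a separated set. Remove from each ball the preceding ones. We get a finite Borel partition of $M$ into *cells*, and $\Upsilon_l\le\Upsilon_l(x_i)$ on the $i$-th cell. Hence, for $m$ large and then $\epsilon_2$ small,
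$$
\sum_{\text{cells }Z}\sup_Z\frac{\Phi_l}{J_l}\le2\rho^l\qquad(l=m,m+1).\tag{4}
$$

*Injectivity.* If $t$ is close to $0$, the $T_t$-orbits of two points of one cell stay $3\epsilon_1$-close at times $0,\dots,l-1$. Iterating (3), with a common chart at each intermediate time, gives
$$
\mathcal N(F(t,u)-F(t,u'))>\mathcal N(u-u')
$$
for distinct $u,u'\in\Omega$ in one cell.

Suppose that $u,u'\in\prod\Omega_k$ lie in one product of cells and that $\mathcal E(u)=\mathcal E(u')$. Then $u_{k+1}-u'_{k+1}=F_k(t,u_k)-F_k(t,u'_k)$. So $\mathcal N(u_k-u_k')$ is non-decreasing around the cycle, and it increases strictly whenever $u_k\ne u_k'$. Therefore $u=u'$.

*Jacobian.* Write $D_uF_k(0,u_k)$ as in (2), and substitute $\dot u_k=L_k(v_k^-,A_{k,+}^{-1}v_k^+)$. At $t=0$, the $k$-th component of $D\mathcal E\,\dot u$ is
$$
L_k'(A_{k,-}v_k^-,\ v_k^+)-L_{k+1}(v_{k+1}^-,\ A_{k+1,+}^{-1}v_{k+1}^+).
$$
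As a linear map of $v\in(\mathbb R^d)^n$, this differs from the orthogonal map $v\mapsto(-v_{k+1}^-,v_k^+)_k$ by at most $2\epsilon_0+2\lambda^m$ in operator norm. For $m$ large and $t$ close to $0$, the difference is at most $1/2$, uniformly in $n$. The determinant of this map then has modulus at least $2^{-dn}$. Undoing the substitution,
$$
|\det D\mathcal E(u)|\ge4^{-dn}\prod_kJ_{l_k}(u_k).
$$
Now change variables by $\mathcal E$ on each product of cells, and sum using (4). This gives the lemma with $C_1=2\cdot4^d$. ∎

## 4. Kernel estimates

Choose smooth real functions $\psi_0$, supported in $\{|\xi|\le2\}$, and $\psi$, supported in $\{1/2\le|\xi|\le2\}$, such that $\psi_0(0)=1$ and
$$
\psi_0(\xi)^2+\sum_{i=1}^N\psi(2^{-i}\xi)^2=\psi_0(2^{-N}\xi)^2\qquad(N\ge1).\tag{5}
$$
Write $\psi^2=\psi_-^2+\psi_+^2$, where $\psi_\pm$ is smooth and supported in $\{|\xi_\pm|\ge|\xi|/2\}$.

A *letter* is a triple $a=(\omega,i,\sigma)$, with *level* $i\ge1$ and *type* $\sigma=\pm$. For each $\omega$ there is also one letter of level $0$. Let $\phi_a$ be the inverse Fourier transform of $\psi_\sigma(2^{-i}\cdot)$, or of $\psi_0$ at level $0$. Thus $\phi_a(x)=2^{id}\phi(2^ix)$, where $\phi$ is one of three Schwartz functions.

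Let $a,b$ be letters with charts $\omega,\omega'$ and levels $i,j$. Put $\nu=\max(i,j)$ and $\beta_i(x)=2^{id}(1+2^i|x|)^{-d-1}$. Using the data of $(l,\omega,\omega')$, define
$$
K_{ab}^l(x,y)(t)=\int\phi_a(x-u)\,G(t,u)\,\phi_b(F(t,u)-y)\,du,
$$
$$
\mathcal M_{ab}^l(x,y)=\int_\Omega\beta_i(x-u)\,\Phi_l(u)\,\beta_j(F(t_0,u)-y)\,du.
$$
Throughout this section,
$$
B=B(t_0,\delta2^{-N}),\qquad|t_0|<\delta,\qquad N\ge\nu,
$$
where $\delta=\delta(m)>0$ is small. All estimates are uniform in $t_0,N,a,b,x,y$.

Fix a finite smooth partition of unity $\{\chi\}$ on $\Omega$, with $\chi\ge0$, such that $\lambda_l^\pm$ varies by a factor at most $2$ on each set $\Omega\cap\operatorname{supp}\chi$. Let $\lambda_\chi^\pm$ be its maximum on that set. Let $K^\chi$ denote $K_{ab}^l$ with $G$ replaced by $\chi G$.

**Lemma 2.** *Fix $c_m>0$. If $\delta$ is small enough, the following hold.*

*(i) For all $a,b$,*
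$$
\|K^\chi(x,y)\|_B\le C\int_\Omega\beta_i(x-u)\,\chi(u)\big(|w^{(l)}(u)|+\epsilon_2\big)\,\beta_j(F(t_0,u)-y)\,du .
$$

*(ii) Suppose that*
$$
|D_uF(0,u)^{\top}\eta-\xi|\ge c_m2^\nu\tag{6}
$$
*for all $u\in\Omega\cap\operatorname{supp}\chi$, $\xi\in\operatorname{supp}\hat\phi_a$ and $\eta\in\operatorname{supp}\hat\phi_b$. Then*
$$
\|K^\chi(x,y)\|_B\le C_m2^{-r'\nu}\mathcal M_{ab}^l(x,y).
$$

**Proof.** (i) By (H1), for small $\delta$,
$$
\|G(\cdot,u)\|_B\le C(|w^{(l)}(u)|+\epsilon_2),\qquad
\|2^j(F(\cdot,u)-F(t_0,u))\|_B\le C_m\delta\le1.
$$
By (H4), $\|\phi_b(F(\cdot,u)-y)\|_B\le C\beta_j(F(t_0,u)-y)$. Also $|\phi_a|\le C\beta_i$. This proves (i).

(ii) In this part, implicit constants may depend on $m$. Since $\Phi_l\ge\epsilon_2$, part (i) covers bounded $\nu$, so we assume that $\nu$ is large. Put $\varrho=2^{-(1-\kappa)\nu}$, with a fixed $\kappa\in(0,1)$ so small that
$$
\varrho^r\le2^\nu\varrho^{r+1}\le2^{-r'\nu}.
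$$
Let $\tilde F,\tilde G$ be the mollifications of $F,G$ in $u$ at scale $\varrho$. We use a compactly supported kernel of integral $1$ whose moments of orders $1,\dots,\lceil r\rceil$ vanish.

We have $|G-\tilde G|\lesssim\varrho^r$, and $G-\tilde G$ is bounded in $C^r$ as a function of $t$. By (H3), its $C^s$ norm in $t$ is $O(\varrho^{r-s})$. The radius of $B$ is at most $\varrho$. So (H1), and the same argument for $F$, give
$$
\|(G-\tilde G)(\cdot,u)\|_B\lesssim\varrho^r,\qquad\|(F-\tilde F)(\cdot,u)\|_B\lesssim\varrho^{r+1}.
$$
Integrate $\nabla\phi_b$ along the segment from $F-y$ to $\tilde F-y$ and use (H4). This gives
$$
\|\phi_b(F-y)-\phi_b(\tilde F-y)\|_B\lesssim2^j\varrho^{r+1}\beta_j(F(t_0,u)-y).
$$
Let $\tilde K$ be $K^\chi$ with $F,G$ replaced by $\tilde F,\tilde G$. We have shown that
$$
\|K^\chi(x,y)-\tilde K(x,y)\|_B\lesssim2^{-r'\nu}\mathcal M_{ab}^l(x,y).
$$

To estimate $\tilde K$, write $\phi_a,\phi_b$ as Fourier integrals. The integral in $u$ becomes
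$$
\int e^{\sqrt{-1}\,(\eta\cdot\tilde F(t,u)-\xi\cdot u)}\chi(u)\tilde G(t,u)\,du.
$$
For $\delta$ small and $\nu$ large, $D_u\tilde F(t,u)$ is uniformly close to $D_uF(0,u)$. By (6), the gradient of the phase then has norm at least $c_m2^{\nu-1}$ on the support of the amplitude. The derivatives of order $k$ of this gradient are $O_k(2^\nu\varrho^{-k})$, and those of the amplitude are $O_k(\varrho^{-k})$.

Each integration by parts therefore gains a factor $(2^\nu\varrho)^{-1}=2^{-\kappa\nu}$. The variables $(\xi,\eta)$ range over a set of volume $O(2^{2d\nu})$. Hence $\sup_{t\in B}|\tilde K(x,y)(t)|=O_A(2^{-A\nu})$ for every $A$.

On the other hand, directly from its definition, the $C^r$ norm of $\tilde K(x,y)$ in $t$ is
$$
O_A\big(2^{(2d+r+1)\nu}(1+|x|)^{-A}(1+|y|)^{-A}\big)
$$
for every $A$. Rescale $B$ to the unit ball and apply (H3). We obtain
$$
\|\tilde K(x,y)\|_B=O_A\big(2^{-A\nu}(1+|x|)^{-A}(1+|y|)^{-A}\big)\quad\text{for every }A.
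$$
Finally, $\Omega$ is bounded with non-empty interior and $\Phi_l\ge\epsilon_2$. So
$$
\mathcal M_{ab}^l(x,y)\gtrsim2^{-2\nu}(1+|x|)^{-d-1}(1+|y|)^{-d-1},
$$
and (ii) follows. ∎

Give a letter of level $i$ the weight
$$
\gamma_a=2^{(p+\epsilon)i}\ \text{ for type }-,\qquad
\gamma_a=2^{-(q+\epsilon)i}\ \text{ for type }+,\qquad
\gamma_a=1\ \text{ for }i=0.
$$
For a large $N_0=N_0(m)$, call a letter *low* if its level is less than $N_0$, and *high* otherwise. Call the ordered pair $(a,b)$ *blocked* if one of the following holds:

- $a$ or $b$ is low;
- $a$ has type $-$ and $i\ge j$;
- $b$ has type $+$ and $j\ge i$.

Put $\pi_{ab}=2^{-(s+\epsilon)\nu}$ if $(a,b)$ is blocked, and $\pi_{ab}=1$ otherwise. From now on, $C'$ denotes constants that may depend on $m$, $\delta$ and $N_0$.

**Lemma 3.** *Suppose that $64\lambda^m\le1$, that $\delta$ is small and that $N_0$ is large. If $a$ and $b$ are high, then*
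$$
\|K_{ab}^l(x,y)\|_B\le C_2\,\frac{\gamma_b}{\gamma_a}\,2^{-\epsilon|i-j|}\,\pi_{ab}\,\mathcal M_{ab}^l(x,y).\tag{7}
$$
*For arbitrary $a,b$, the same holds with $C'$ in place of $C_2$.*

**Proof.** Put $\Gamma=(\gamma_a/\gamma_b)2^{\epsilon|i-j|}$. We always have $\Gamma\le2^{(p+q+3\epsilon)\nu}$. So, by Lemma 2(ii), the pieces $\chi$ that satisfy (6) contribute at most
$$
C_m2^{-\epsilon\nu}\,2^{-(s+\epsilon)\nu}\mathcal M_{ab}^l\tag{8}
$$
to $\Gamma\|K_{ab}^l\|_B$. We choose $N_0$ so that $C_m2^{-\epsilon N_0}\le1$ and $2^{-2\epsilon N_0}\le\min\Lambda_l$.

Let $a,b$ be high. We claim that (6) holds, with $c_m$ depending only on $m$, in each of these cases:

- **(α)** $a$ has type $-$ and $2^i\ge64\lambda_\chi^-2^j$;
- **(β)** $b$ has type $+$ and $2^j\ge64\lambda_\chi^+2^i$.

In the notation of (2), put $\xi'=L^\top\xi$ and $\eta'=L'^\top\eta$. Then $|\xi'|\le2^{i+2}$, $|\eta'|\le2^{j+2}$, and
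$$
2|D_uF^\top\eta-\xi|\ge\max\big\{|\xi'_-|-\lambda_\chi^-|\eta'|,\ \ |\eta'_+|/\lambda_\chi^+-|\xi'|\big\}.
$$
In case (α), $|\xi'_-|\ge2^{i-3}$, so the first entry is at least $2^{i-4}$. In case (β), $|\eta'_+|\ge2^{j-3}$, so the second entry is at least $2^{j-4}/\lambda_\chi^+$. The numbers $\lambda_\chi^\pm$ are at most $1$ and are bounded below in terms of $m$. So in both cases the lower bound is at least a constant depending on $m$ times $2^\nu$. This proves the claim.

Since $64\lambda_\chi^\pm\le1$, a blocked pair of high letters satisfies (α) or (β) for every $\chi$. For such a pair, (7) follows from (8).

Now let $(a,b)$ be unblocked. Its types cannot be $(-,+)$. Consider a piece $\chi$ for which neither (α) nor (β) holds, and let $u\in\Omega\cap\operatorname{supp}\chi$.

- For types $(-,-)$, we have $i<j$ and $\Gamma=2^{p(i-j)}\le(128\lambda_l^-(u))^p$.
- For types $(+,+)$, we have $j<i$ and $\Gamma=2^{q(j-i)}\le(128\lambda_l^+(u))^q$.
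- For types $(+,-)$, we have $\Gamma\le2^{-2\epsilon\min(i,j)}\le\min\Lambda_l$.

In each case $\Gamma\le C\Lambda_l(u)$. Since $\Lambda_l\le1$ and $\sum\chi=1$, Lemma 2(i) shows that these pieces together contribute at most $C\mathcal M_{ab}^l$ to $\Gamma\|K_{ab}^l\|_B$. With (8), this proves (7) for high letters.

Finally, let $a$ or $b$ be low. The matrix $D_uF$ and its inverse are bounded in terms of $m$. So (6) holds, with a constant depending only on $m$, as soon as $|i-j|$ exceeds a constant depending on $m$. Then (8) applies. Only finitely many pairs remain, and Lemma 2(i) covers them. ∎

## 5. Proof of Theorem A

Let $W=B(0,\delta)$. For $0<\vartheta<1$ and $|z|\le R$, put
$$
K_{ab}=\vartheta z^mK_{ab}^m+(1-\vartheta)z^{m+1}K_{ab}^{m+1}.
$$
We view $K$ as a kernel on $\{\text{letters}\}\times\mathbb R^d$. Its blocks with respect to low and high letters are denoted $K_{\rm ll},K_{\rm lh},K_{\rm hl},K_{\rm hh}$. Traces always mean cyclic integrals:
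$$
\operatorname{tr}K^n=\sum_{a_1,\dots,a_n}\int\prod_{k\in\mathbb Z/n}K_{a_ka_{k+1}}(x_k,x_{k+1})\,dx_1\cdots dx_n .
$$

### Step 1. Summation over words

*A cyclic word of maximal level $N$ contains a blocked consecutive pair with $\nu=N$.* Indeed, take a letter $a_k$ of level $N$. If it is low, any adjacent pair is blocked. If it has type $-$, then $(a_k,a_{k+1})$ is blocked. If it has type $+$, then $(a_{k-1},a_k)$ is blocked. The same argument applies to a non-cyclic word $a_0,\dots,a_n$, $n\ge1$, whose two ends are low.

Consider a cyclic word of high letters, with levels $i_k$ and maximal level $N$. Apply (7) to every factor, on the same ball $B(t_0,\delta2^{-N})$. The weights $\gamma$ cancel around the cycle, and the product of the factors $\pi$ is at most $2^{-(s+\epsilon)N}$.

Integrating the product of the majorants $\mathcal M$ over the $x_k$ gives the integral of Lemma 1, with $f_k=\beta_{i_{k+1}}*\beta_{i_{k+1}}$. Here $\|f_k\|_{L^1}=\|\beta_0\|_{L^1}^2$. By (H2), the $C^s(W)$ norm of the contribution of the word is at most
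$$
C\delta^{-s}2^{sN}\cdot2^{-(s+\epsilon)N}\big(C_3(R\rho)^m\big)^n\prod_k2^{-\epsilon|i_k-i_{k+1}|}.
$$
Bound $2^{-\epsilon N}$ by $2^{-\epsilon i_1}$, discard the factor $2^{-\epsilon|i_n-i_1|}$, and sum over $a_n,a_{n-1},\dots,a_1$ in turn. The total is at most $C'(C_4(R\rho)^m)^n$.

The constant $C_4$ does not depend on $m$, and $R\rho<1$. **We now fix $m$** so large that Lemmas 1 and 3 apply and $C_4(R\rho)^m\le1/2$. Then
$$
\|\operatorname{tr}K_{\rm hh}^n\|_{C^s(W)}\le C'2^{-n}\qquad(|z|\le R).\tag{9}
$$
The same computation over all words, with $C'$ in place of $C_2$, gives the bound $(C'|z|)^n$. Thus the sums and integrals defining $\operatorname{tr}K^n$ converge absolutely. For small $z$, so does $\sum_n\frac1n\operatorname{tr}K^n$, in $C^s(W)$.

Next define a kernel on $X=\{\text{low letters}\}\times\mathbb R^d$ by
$$
H_z=K_{\rm ll}+\sum_{n\ge2}K_{\rm lh}K_{\rm hh}^{n-2}K_{\rm hl}.
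$$
Consider a word $a_0,\dots,a_n$ in this sum, evaluated at $(x,y)$. At most two factors carry the constant $C'$, and the weights leave only $\gamma_{a_n}/\gamma_{a_0}\le C'$. The charts have bounded images, so the two end factors of the majorant satisfy
$$
\beta_{i_0}(x-u_1)\le C'(1+|x|)^{-d-1},\qquad
\beta_{i_n}(F_n(t_0,u_n)-y)\le C'\beta_0(F_n(t_0,u_n)-u_1).
$$
The second inequality closes the chain, so Lemma 1 applies again. Summing as before,
$$
\|H_z((a,x),(b,y))\|_{C^s(W)}\le C'|z|\,(1+|x|)^{-d-1}\qquad(|z|\le R).\tag{10}
$$
The series in (9) and (10) are uniformly convergent series of polynomials in $z$, so their sums are holomorphic in $|z|<R$.

### Step 2. The trace formula

We claim that, for $l_1,\dots,l_n\in\{m,m+1\}$,
$$
\operatorname{tr}(K^{l_1}\cdots K^{l_n})=\tau_{l_1+\dots+l_n}(t).\tag{11}
$$
Fix charts $\omega_k$, $k\in\mathbb Z/n$, and sum over the letters of level at most $N$ with these charts. By (5), the result is
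$$
\int\prod_kG_k(t,u_k)\,\iota_N\big(F_k(t,u_k)-u_{k+1}\big)\,du,
$$
where $\iota_N$ is the approximate identity with Fourier transform $\psi_0(2^{-N}\cdot)^2$.

By Lemma 1, $\mathcal E$ is a local diffeomorphism near the compact support of $\prod G_k$. It therefore pushes $\prod G_k\,du$ forward to a continuous, compactly supported density. As $N\to\infty$, the integral tends to the value of this density at $0$, namely
$$
\sum_{\mathcal E(u)=0}\frac{\prod_kG_k(t,u_k)}{|\det D\mathcal E(u)|}.
$$
The zeros of $\mathcal E$ correspond to fixed points of $T_t^{l_1+\dots+l_n}$. At such a point, $|\det D\mathcal E|=|\det(I-DT_t^{l_1+\dots+l_n})|$. Summing over the charts and using $\sum\theta_\omega^2=1$ proves (11).

Let $\mathcal Z_\vartheta$ be the list of roots, with multiplicity, of
$$
\vartheta\zeta^m+(1-\vartheta)\zeta^{m+1}=1.\tag{12}
$$
Then $1-\vartheta Y^m-(1-\vartheta)Y^{m+1}=\prod_{\zeta\in\mathcal Z_\vartheta}(1-Y/\zeta)$. Take formal logarithms, replace each $Y^l$ by $z^l\tau_l(t)$, and use (11). This gives
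$$
\exp\Big(-\sum_{n\ge1}\frac{\operatorname{tr}K^n}n\Big)=\prod_{\zeta\in\mathcal Z_\vartheta}\Delta(z/\zeta,t)=:\Delta_\vartheta(z,t).\tag{13}
$$

### Step 3. Regularity of $\Delta_\vartheta$

Consider the words of length $n$ with exactly $k\ge1$ low letters. By cyclic invariance, those that begin with a low letter carry the fraction $k/n$ of their total contribution to $\operatorname{tr}K^n$. Cutting these words at their low letters gives, for small $z$,
$$
\sum_n\frac{\operatorname{tr}K^n}n=\sum_n\frac{\operatorname{tr}K_{\rm hh}^n}n+\sum_k\frac{\operatorname{tr}H_z^k}k .
$$
By (10), $H_z$ becomes a bounded kernel on a finite measure space once $(1+|x|)^{-d-1}$ is absorbed into the measure. Fredholm's classical expansion of $\exp(-\sum\operatorname{tr}H_z^k/k)$ therefore gives, for small $z$,
$$
\Delta_\vartheta(z,t)=\exp\Big(-\sum_n\frac{\operatorname{tr}K_{\rm hh}^n}n\Big)\ \sum_{k\ge0}\frac{(-1)^k}{k!}\int_{X^k}\det\big(H_z(\mathbf x_i,\mathbf x_j)\big)_{i,j\le k}\,d\mathbf x .\tag{14}
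$$
By (9), the first factor is holomorphic in $|z|<R$ and bounded in $C^s(W)$.

For the second factor, norm the $k\times k$ matrices by the largest modulus of an entry. Hadamard's inequality bounds $\det$ by $2^kk^{k/2}$ on the ball of radius $2$. By Cauchy's estimates, its derivatives of order at most $\lceil s\rceil$ are bounded by $C2^kk^{k/2}$ on the unit ball. Divide each row in (14) by its bound from (10) and apply the chain rule. The $k$-th term then has $C^s(W)$ norm at most $C'^{\,k+1}k^{k/2}/k!$, which is summable.

Hence **$\Delta_\vartheta$ extends holomorphically to $|z|<R$, with bounded $C^s(W)$ norm.**

### Step 4. From $\Delta_\vartheta$ to $\Delta$

The number $1$ is a simple root of (12). Every other root has $|\zeta|>1$, because a root with $|\zeta|\le1$ must satisfy $\zeta^m=\zeta^{m+1}=1$. Moreover, a given $\zeta\ne1$ solves (12) for at most one $\vartheta$.

Let $R_1$ be the supremum of the radii in $(0,R]$ for which (1) holds on some ball centred at $0$. We first check that such radii exist. By Step 1 and (13),
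$$
\Big\|\tau_n\sum_{\zeta\in\mathcal Z_\vartheta}\zeta^{-n}\Big\|_{C^s(W)}\le C'^{\,n},
$$
and the sum over $\zeta$ tends to $1$ as $n\to\infty$. This bounds $\tau_n$ for large $n$. The finitely many remaining $\tau_n$ are $C^r$ near $0$, by the implicit function theorem. So $\|\tau_n\|_{C^s}$ grows at most exponentially on a fixed ball, and $R_1>0$.

Suppose that $R_1<R$, and let $|z_0|=R_1$. The function $\Delta(\cdot,0)$ has countably many zeros in $|z|<R_1$. So we can choose $\vartheta$ such that $\Delta(z_0/\zeta,0)\ne0$ for all $\zeta\in\mathcal Z_\vartheta\setminus\{1\}$. For $t$ near $0$, the formula
$$
\Delta(z,t)=\Delta_\vartheta(z,t)\Big/\prod_{\zeta\in\mathcal Z_\vartheta\setminus\{1\}}\Delta(z/\zeta,t)
$$
continues $\Delta(\cdot,t)$ meromorphically to a fixed disc of radius larger than $R_1$. Near $(z_0,0)$ the denominator stays away from zero. There the continuation is holomorphic in $z$, with bounded $C^s$ norm in $t$.

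Cover the circle $|z|=R_1$ by finitely many such neighbourhoods. The continuations agree, by uniqueness of meromorphic continuation. For $t$ in a small ball, $\Delta(\cdot,t)$ is therefore holomorphic, with bounded $C^s$ norm, on an annulus around this circle. By the definition of $R_1$, it has no pole in the disc enclosed by the annulus once the ball is small enough. Cauchy's estimates now give (1) for a radius larger than $R_1$, a contradiction.

Hence $R_1=R$. Since $R<\mathcal R(r-s)$ was arbitrary, Theorem A follows. ∎

## 6. Proof of Theorem B

In this section $T$ is as in Theorem B, and the notation for constants starts afresh. We have
$$
\tau_n(t)=\sum_{x\in\operatorname{Fix}T^n}v_n(x,t),\qquad
v_n(x,t)=\frac{\exp\sum_{k=0}^{n-1}g(T^kx+t)}{|\det(I-DT^n(x))|}.
$$

### 6.1. Isolated periodic points

**Lemma 4.** *Let $\alpha\ge0$, $j_0\in\mathbb N$ and $\gamma>0$. There are triples $(n,\delta,Y)$, with $n\to\infty$, $\delta\to0$ and $Y\subset\operatorname{Fix}T^n$, such that:*

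*(a) if $x\in Y$, $x'\in\operatorname{Fix}T^{n-j}$, $0\le j\le j_0$ and $|x-x'|<\delta$, then $j=0$ and $x'=x$;*

*(b) $\delta^\alpha\sum_{x\in Y}v_n(x,0)\ge e^{-\gamma n}\mathcal R(\alpha)^{-n}$.*

**Proof.** We first treat the Anosov case, using the metric of §2.2. Put $\ell^\pm=-\log\lambda_1^\pm>0$ and $\varphi=g-\ell^+$. The bundles are one-dimensional, so
$$
\log Q^{p,q}=\max\{P(\varphi-p\ell^-),\ P(\varphi-q\ell^+)\}.
$$
By the intermediate value theorem, there are $p,q\ge0$ with $p+q=\alpha$ for which the two pressures are equal. Their common value $P_*$ satisfies $P_*\ge-\log\mathcal R(\alpha)$. Let $\mu^-$ and $\mu^+$ be ergodic equilibrium states for the two potentials. They exist because $T$ is expansive.

Fix a small $\eta>0$. For large $L$ put $n_\pm=\lceil L/\int\ell^\pm d\mu^\pm\rceil$. By Katok's entropy formula [Ka, Theorem 1.1], there is $c_0>0$ such that, for large $L$, every set of $\mu^\pm$-measure at least $1/2$ contains an $(n_\pm,c_0)$-separated set $Y_\pm$ with
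$$
\#Y_\pm\ge e^{n_\pm(h_{\mu^\pm}-\eta)}.
$$
By Birkhoff's theorem, we may require that on $Y_\pm$ the averages of $\varphi$ and $\ell^\pm$ over $n_\pm$ steps are $\eta$-close to their $\mu^\pm$-integrals.

Fix a non-periodic point $y_0$. Choose an expansivity constant $c<c_0/2$ so small that:

- $\varphi$, $\ell^\pm$ and $\ell^-\circ T^{-1}$ vary by at most $\eta$ on balls of radius $c$;
- $\operatorname{dist}(y,T^jy)>2c$ whenever $\operatorname{dist}(y,y_0)\le c$ and $1\le j\le j_0$.

An Anosov diffeomorphism of $\mathbb T^2$ is mixing, so it has Bowen's specification property [Bo]. That is, there is $k_0$ such that any orbit segments, placed around a cycle with time gaps at least $k_0$, are $c$-shadowed by a periodic orbit with the period of the cycle. Put
$$
k_-=-n_--k_0,\qquad k_+=n_++2k_0,\qquad n=k_+-k_- .
$$
For each $(x_-,x_+)\in Y_-\times Y_+$, choose $x\in\operatorname{Fix}T^n$ whose orbit $c$-shadows:

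- the point $y_0$ at time $k_-$;
- the orbit segment of $x_-$ during the times $[-n_-,-1]$;
- the orbit segment of $x_+$ during the times $[k_0,k_0+n_+-1]$.

Distinct pairs give distinct points. Let $Y$ be the set of these points, and let $\delta=e^{-L-4\eta n}$.

*Proof of (a).* On the $c$-ball around a point $y$, the map $T$ multiplies distances to $y$ by at most $e^{\ell^+(y)+\eta}$. For $T^{-1}$ the factor is at most $e^{\ell^-(T^{-1}y)+\eta}$. Along the orbit of $x\in Y$, the product of these factors from time $0$ to $k_+$, or from $0$ back to $k_-$, is at most $e^{L+3\eta n+O(1)}$. So for large $L$, by induction, $|x-x'|<\delta$ implies
$$
\operatorname{dist}(T^kx,T^kx')<c\qquad(k_-\le k\le k_+).
$$
If $j=0$, expansivity gives $x'=x$. If $j\ge1$, put $y=T^{k_-}x=T^{k_+}x$. Since $T^{k_+}x'=T^{k_-+j}x'$, we get $\operatorname{dist}(y,T^jy)<2c$. This contradicts the choice of $c$.

*Proof of (b).* We have $v_n(x,0)\ge\frac14\exp\sum_{k<n}\varphi(T^kx)$. Therefore
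$$
\sum_{x\in Y}v_n(x,0)\ge\exp\Big(\sum_\pm n_\pm\Big(h_{\mu^\pm}+\int\varphi\,d\mu^\pm\Big)-3\eta n-O(1)\Big).
$$
Also $\alpha L=pn_-\int\ell^-d\mu^-+qn_+\int\ell^+d\mu^++O(1)$. So the left side of (b) is at least $\exp(nP_*-(3+4\alpha)\eta n-O(1))$. This proves (b) if $\eta$ is small and $L$ is large.

For an expanding circle map, take $p=0$, $q=\alpha$ and $k_-=0$, and omit $Y_-$ and the backward estimates. Such a map is positively expansive and has the specification property, so the rest of the proof is unchanged. ∎

### 6.2. The Baire argument

Let $s$ be $0$ or a non-integer rational in $(0,r)$. When $s=0$, read every $C^s$ norm below as the absolute value at $t=0$. For rational $R>0$ and an integer $k\ge1$, let $\mathcal F_{s,R,k}$ be the set of $g\in C^r(\mathbb T^d,\mathbb R)$ such that
$$
\mathcal R_g(r-s)\le R-1/k,\qquad\|c_n^g\|_{C^s(B(0,1/k))}\le kR^{-n}\ \text{ for all }n.
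$$
This set is closed, since $\mathcal R_g$ and each $c_n^g$ depend continuously on $g$.

If $g$ lies in none of these countably many sets, then both conclusions of Theorem B hold. For part 1, combine the case $s=0$ with Theorem A. For part 2, decrease $s$ and $R$ slightly and use the continuity of $\mathcal R$. So it suffices to show that each $\mathcal F_{s,R,k}$ has empty interior. Suppose instead that it contains a closed ball of radius $\epsilon$ around $g$.

*Linearisation.* Let $f$ be real with $\|f\|_{C^r}\le\epsilon$. The $C^s$-valued function $\zeta\mapsto c_n^{g+\zeta f}$ is entire. By the explicit formula for $\tau_n$, its norm is at most $C^n$ for $|\zeta|\le2$, uniformly in $f$. On $[-1,1]$ its norm is at most $kR^{-n}$.

For a large fixed integer $A$, its Taylor polynomial of degree $An$ is therefore bounded by $(k+1)R^{-n}$ on $[-1,1]$. Bernstein's inequality says that the derivative at $0$ of a polynomial is at most its degree times its supremum on $[-1,1]$. By Hahn–Banach it holds for vector-valued polynomials. Using linearity in $f$, we find that $\dot c_n=\partial_\zeta c_n^{g+\zeta f}|_{\zeta=0}$ satisfies
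$$
\|\dot c_n\|_{C^s}\le CnR^{-n}\|f\|_{C^r}\qquad\text{for all real }f\in C^r.\tag{15}
$$
Differentiating the definition of $\Delta$ gives
$$
\sum_n\dot c_n(t)z^n=-\Delta(z,t)\sum_{n\ge1}\Theta_n(t)z^n,\qquad
\Theta_n(t)=\sum_{x\in\operatorname{Fix}T^n}v_n(x,t)f(x+t).\tag{16}
$$

*Removing the zeros.* Choose $R'\in(\mathcal R_g(r-s),R)$ such that $\Delta(\cdot,0)$ has no zero on $|z|=R'$. For $t$ in a small ball $W'$, let $\Pi(z,t)=\sum_{j=0}^{j_0}b_j(t)z^j$ be the monic polynomial whose roots are the zeros of $\Delta(\cdot,t)$ in $|z|<R'$.

The power sums of these zeros are contour integrals of $z^j\partial_z\Delta/\Delta$, so the $b_j$ are $C^s$. Also $b_0(0)\ne0$, because $\Delta(0,0)=1$. The quotient $\Pi/\Delta$ is holomorphic on $|z|\le R'$ and is bounded in $C^s(W')$ on the circle. Multiply (16) by it, and use (15) and Cauchy's estimates. For $n>j_0$, the function $\Psi=\sum_{j=0}^{j_0}b_j\Theta_{n-j}$ then satisfies
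$$
\|\Psi\|_{C^s(W')}\le CR'^{-n}\|f\|_{C^r}.\tag{17}
$$

*The test function.* Take $(n,\delta,Y)$ from Lemma 4, with $\alpha=r-s$ and with $\gamma$ so small that $e^\gamma\mathcal R_g(r-s)<R'$. Let $\phi$ be a smooth real function supported in $\{|x|\le1/4\}$, with $\phi(0)=1$. Put
$$
f=\delta^r\sum_{x\in Y}\phi\big((\cdot-x)/\delta\big).
$$
The set $Y$ is $\delta$-separated, so $\|f\|_{C^r}\le C$. By Lemma 4(a), for $|t|<\delta/2$,
$$
\Psi(t)=b_0(t)\,\delta^r\phi(t/\delta)\sum_{x\in Y}v_n(x,t).
$$
This vanishes for $\delta/4<|t|<\delta/2$. Taylor's formula at a point of that region gives $|\Psi(0)|\le C\delta^s\|\Psi\|_{C^s(W')}$. For $s=0$ this inequality is trivial. By (17),
$$
\delta^{r-s}\sum_{x\in Y}v_n(x,0)\le CR'^{-n}.
$$
For large $n$ this contradicts Lemma 4(b). So $\mathcal F_{s,R,k}$ has empty interior.

The last assertion of Theorem B follows from Cauchy's estimates: such an extension would give (1) with a slightly smaller radius and ball. ∎

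## 7. Proofs of the corollaries

We use the following classical facts [R1, PP]. Let $T$ be a $C^{1+\epsilon}$ expanding map or transitive Anosov diffeomorphism, and let $w>0$ be Hölder. Put $P=P(\log(w/J_1))$. Then $\tau_n=e^{nP}(1+O(\theta^n))$ for some $\theta<1$. So $\Delta$ has a simple zero at $e^{-P}$, and no other zero in a slightly larger disc. Moreover, for Hölder $f$, the function $u\mapsto P(-uf-\log J_1)$ vanishes at $0$ and has derivative $-\int f\,d\mu_{\rm SRB}$ there.

**Proof of Corollary C.** The evaluation map $C^r(S^1)\times S^1\to\mathbb R$ is $C^r$. Hence
$$
T_{(v,g)}=T_0+v,\qquad w_{(v,g)}=e^{g_0+g}|T_0'+v'|
$$
is a family of class $r$, with parameter $(v,g)\in C^{r+1}(S^1)\times C^r(S^1)$. For this family,
$$
\mathcal R(\alpha)=\exp\big(-P(g_0-\alpha\log|T_0'|)\big).
$$
Apply Theorem A with $s=k$, and compose with the $C^N$ map $t\mapsto(T_t-T_0,g_t-g_0)$. This gives the regularity statement. The statement about the zero follows from the classical facts and Rouché's theorem.

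For optimality, first take $T_t(x)=2x-t$ and $g_t=g-\log2$, with $g$ as in Theorem B. This family is $C^\infty$ in $t$. By Theorem B with $s=r$, its determinant is not $C^r$ on $\{|z|<R\}\times W$ for any $R>\mathcal R(0)=e^{-P(g_0)}$.

Next take $T_t(x)=2x$ and $g_t=h(t)-\log2$, where $h$ is $C^N$ but is not $C^{N+1}$ on any neighbourhood of $0$. Then $\Delta(z,t)=1-ze^{h(t)}$ is not $C^{N+1}$. ∎

**Proof of Corollary D.** Apply Theorem A with parameter $(u,t)$, $u\in\mathbb C$, and a radius $R'\in(R,\mathcal R(r-s))$. Each $c_n$ is holomorphic in $u$. By Cauchy's estimates in $u$, both $c_n(0,\cdot)$ and $\partial_uc_n(0,\cdot)$ are $O(R'^{-n})$ in $C^s(W)$.

So the numerator and denominator in the statement converge in $C^s(W)$, at rate $O(R^{-L})$, to $\partial_u\Delta$ and $\partial_z\Delta$ at $(z,u)=(1,0)$. The zero at $z=1$ is simple, so the second limit stays away from $0$ if $W$ is small.

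For fixed $t$ and small real $u$, the determinant vanishes at $z(u)=\exp(-P(T_t,-uf-\log J_{1,t}))$, where $J_{1,t}$ is the unstable Jacobian of $T_t$. We have $z(0)=1$ and $z'(0)=\int f\,d\mu_t$. Differentiating at $u=0$, as in [PV], gives $\int f\,d\mu_t=-\partial_u\Delta/\partial_z\Delta$ at $(z,u)=(1,0)$. The corollary follows. ∎
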